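# A short proof of the Abenda–Grinevich theorem on Lam's relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abenda and Grinevich determined the edge signatures on a plabic graph for which Lam's linear relations have full rank and give a totally nonnegative point for all positive weights. We give a short, self-contained proof. One parity count yields existence, the Kasteleyn-type face rule, and independence of all choices. Uniqueness follows from a lemma on multiaffine polynomials.

## 1. The theorem

We write $[S]=1$ if the statement $S$ holds and $[S]=0$ otherwise. All congruences are modulo 2.

### Setting

**Graphs.** As in [AG, Remark 2.4], $G$ is a finite directed plane graph with straight edges in the closed upper half-plane. It meets the boundary line only in the *boundary vertices* $1,\dots,n$, which lie on the line in this order and have degree one. Every component contains a boundary vertex.

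The other vertices form the set $N$ of *internal* vertices. They have degree at least two and are coloured white or black. The orientation is *perfect*: a white vertex $v$ has exactly one incoming edge, and a black vertex $v$ has exactly one outgoing edge. Call this edge $m_v$. For a boundary vertex, $m_v$ is its only edge.

Let $I$ be the set of boundary sources and $k=|I|$. The other boundary vertices are the sinks. Let $\sigma(i,j)$ be the number of sources strictly between $i$ and $j$. *Walks* are directed, and *paths* and *cycles* are directed and simple.

Adding the $n-1$ segments between consecutive boundary vertices gives a connected plane graph $\widehat G$. Its bounded faces are the *finite faces* of $G$, and its unbounded face $\Omega_0$ is the *infinite face*.

**Lam's relations.** A *signature* assigns $\epsilon_e\in\mathbb Z/2$ to each edge $e$. Given real weights $w_e$, Lam's system has one unknown vector $z_{v,e}$ for each half-edge, and the following equations:

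- $z_{u,e}=(-1)^{\epsilon_e}w_e\,z_{v,e}$ for each edge $e:u\to v$;
- $\sum_{e\ni v}z_{v,e}=0$ at each white vertex $v$;
- all $z_{v,e}$ are equal at each black vertex $v$.

The system has *full rank* if it has exactly one solution for any prescribed vectors $B_j$ at the sinks $j$. In that case take $B_j=\mathbf e_j\in\mathbb R^n$, and let $A^\epsilon(w)$ be the $k\times n$ matrix with rows $\mathbf e_i-z_{i,m_i}$ for $i\in I$. This matrix is *totally nonnegative* if all its maximal minors $\Delta_J$ are nonnegative.

A *gauge transformation* adds $\eta(u)+\eta(v)$ to the signature of each edge $u\to v$, where $\eta$ is a $\mathbb Z/2$-valued function vanishing on the boundary vertices. It multiplies $z_{v,e}$ by $(-1)^{\eta(v)}$ and changes neither the rank nor $A^\epsilon(w)$.

**Boundary measurements.** Write $w(P)$ for the product of the weights along $P$. Postnikov's *boundary measurement matrix* has the identity in the columns $I$. Its entry for a source $i$ and a sink $j$ is the rational function with expansion
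$$(-1)^{\sigma(i,j)}\sum_{\text{walks }P:\,i\to j}(-1)^{\operatorname{Wind}(P)}w(P).$$
The winding index $\operatorname{Wind}(P)$ is $0$ for a path, and changes by $\pm1$ when a cycle is erased from $P$ [P, §4].

**Geometric signatures.** Choose a direction $\mathfrak l$ pointing into the half-plane and parallel to no edge. Draw a ray in this direction from each source, and assume these rays contain no other vertices. Let $\operatorname{int}(e)$ be the number of rays crossing the interior of $e$.

When the direction of travel turns from $e$ to $f$ through an angle in $(-\pi,\pi)$, put $\operatorname{wind}(e,f)=1$ if it passes $\mathfrak l$ counterclockwise, $-1$ if it passes $\mathfrak l$ clockwise, and $0$ otherwise. The cases of [AG, Definition 4.1] combine into one formula: for $e:u\to v$,
$$g_e\equiv\operatorname{int}(e)+[u\in I]+[u\text{ white}]\bigl(1+\operatorname{wind}(m_u,e)\bigr)+[v\text{ black}]\operatorname{wind}(e,m_v).\tag{1}$$
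A signature is *geometric* if it is gauge equivalent to $g$.

For a face $\Omega$, let $\epsilon(\Omega)$ be the sum of $\epsilon_e$ over the edges of $G$ on its boundary, and let $\nu(\Omega)$ be the number of white vertices on its boundary. Both are counted with multiplicity.

### Statement

**Theorem.**

**(a) Face rule and invariance.** *A signature $\epsilon$ is geometric if and only if $\epsilon(\Omega)\equiv\nu(\Omega)+1$ for every finite face $\Omega$. In that case $\epsilon(\Omega_0)\equiv\nu(\Omega_0)+k$. In particular, the class of geometric signatures does not depend on the perfect orientation, on $\mathfrak l$, or on the positions of the vertices.*

**(b) Existence.** *Let $\epsilon$ be geometric. For all positive weights, Lam's system has full rank and $A^\epsilon(w)$ is the boundary measurement matrix. This matrix is totally nonnegative, and $\Delta_J>0$ exactly when $J$ is the source set of a perfect orientation of $G$.*

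**(c) Completeness.** *For any signature $\epsilon$, the system has full rank for almost all real weights. The matrix $A^\epsilon(w)$ is totally nonnegative for almost all positive weights if and only if $\epsilon$ agrees with some geometric signature on all edges that lie on source-to-sink walks.*

A graph in which every edge lies on such a walk is called PBDTP in [AG]. For these graphs, (c) says that total nonnegativity for almost all positive weights forces $\epsilon$ to be geometric, and then (b) applies. Part (b) identifies $w\mapsto A^\epsilon(w)$ with Postnikov's map, whose image is the whole positroid cell of $G$ by [P]. We do not use that last fact.

### Previous work

Lam [L, §14] introduced the relations, showed that suitable signatures exist, and left their description open. Abenda and Grinevich solved the problem. In the arXiv numbering of [AG], part (a) corresponds to Theorems 5.3 and 7.5, part (b) to Theorem 4.4, and part (c) to Theorem 6.3. Their proof has four parts:

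- Existence rests on a companion paper [AG2], which extends Talaska's flow formula [T1] using loop-erased walks.
- Invariance is checked case by case for three kinds of elementary change.
- The face rule is a separate index computation.
- Completeness combines degenerations of the weights with an edge-marking algorithm.

Other arguments are known for parts of the theorem. Speyer [S] gave a short proof that Kasteleyn signs exist on bipartite graphs in a disc. Affolter, Glick, Pylyavskyy and Ramassamy [AGPR] derived explicit sign rules for bipartite graphs from Kasteleyn theory. Abenda [A] identified Kasteleyn and geometric signatures on reduced bipartite graphs.

Machacek [M] constructed, by induction, edge signs that turn the walk matrix into the boundary measurement matrix, and showed that signs with this property are unique up to gauge. Part (c) has a weaker hypothesis, since it assumes only inequalities. I know of no proof of it other than that of Abenda and Grinevich.

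### What is new

The contribution is the proof, which has two main steps.

1. One identity (Lemma 2) treats faces, cycles and paths together. Invariance then needs no computation, and existence needs only the expansion of a determinant.
2. A fact about polynomials (Lemma 3) shows that the signs of the entries of $A^\epsilon$ already determine $A^\epsilon$.

The outside inputs are elementary algebra, elementary plane topology including Euler's formula, and the fact that a simple counterclockwise polygon has total turning $2\pi$. We do not use Kasteleyn's theorem, Talaska's formula, Postnikov's positivity theorem, or any lemma of [AG, AG2]. The proof also allows arbitrary degrees, and removes the PBDTP hypothesis from the face rule and from (c).

The view of Kasteleyn signs as winding numbers modulo 2 comes from Kuperberg [K] and Cimasoni–Reshetikhin [CR]. The expansion in §4 is the classical expansion of a determinant by cycles; for its role in this subject see [T2, M].

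## 2. The parity lemma

A shear fixing the boundary line preserves $\operatorname{int}$ and $\operatorname{wind}$, so we may assume that $\mathfrak l$ points straight up.

Let $c(v)$ be the number of sources strictly to the left of the vertex $v$, and let $\lambda(e)=[e\text{ points to the left}]$. Order the edges at an internal vertex $v$ by their angles as seen from $v$, measured in $(0,2\pi)$ counterclockwise from $\mathfrak l$. Put $h(v,e)=[e>m_v]$.

Suppose we arrive at $v$ along $e$ and leave along $f\ne e$, not necessarily following the orientations. Then, for the directions of travel,
$$\operatorname{wind}(e,f)=[f<e]-[\text{we move left along }e].\tag{2}$$
To see this, let $\alpha,\beta$ be the angles of $e,f$ as seen from $v$. The direction of arrival is $\theta=\alpha+\pi-2\pi[\text{we move left along }e]$, which lies in $(0,2\pi)$. The turning angle is $\tau=\beta-\alpha-\pi+2\pi[\beta<\alpha]$. By definition $\theta+\tau=\beta+2\pi\operatorname{wind}(e,f)$, and (2) follows.

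**Lemma 1.** *The signature $g$ is gauge equivalent to*
$$\gamma_e\equiv\begin{cases}h(u,e)+h(v,e)+\lambda(e)&\text{if $e$ joins internal vertices $u,v$,}\\ h(v,e)+c(i)&\text{if $e$ joins an internal vertex $v$ and a boundary vertex $i$.}\end{cases}$$

*Proof.* Put $\mu(v)=[v\text{ white}]\,\lambda(m_v)$, and consider the four terms of (1) for $e:u\to v$.

- Counting the rays between $u$ and $v$, the first two terms sum to $c(u)+c(v)+[u\in I]\lambda(e)$ modulo 2.
- If $u$ is internal, the third term is $h(u,e)+\mu(u)$ modulo 2. For white $u$ this is (2), and for black $u$ both sides vanish.
- If $v$ is internal, the fourth term is $h(v,e)+\mu(v)+\lambda(e)$ modulo 2. For black $v$ this is (2), and for white $v$ both sides vanish because $e=m_v$.

So the gauge transformation with $\eta=c+\mu$ on $N$ takes $g$ to $\gamma$. ∎

A *region* $R$ is one of the following:

- a finite face;
- the inside of a cycle;
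- the inside of the polygon formed by a source-to-sink path $i\to j$ and the segment between $i$ and $j$.

Put $s(R)=0$ in the first two cases and $s(R)=\sigma(i,j)$ in the third. Define $\epsilon(R)$ and $\nu(R)$ as for faces.

**Lemma 2.** *If $\epsilon$ is geometric, then $\epsilon(R)\equiv\nu(R)+s(R)+1$ for every region $R$.*

*Proof.* The sum $\epsilon(R)$ is gauge invariant, so take $\epsilon=\gamma$. Travel around $\partial R$ with $R$ on the left. In this proof, $\operatorname{wind}$ refers to the directions of travel.

The total turning is $2\pi$, so the values of $\operatorname{wind}$ at all corners sum to $1$. This also holds when the boundary of a face touches itself, because pushing it slightly into the face gives a simple polygon with the same directions.

For a step along an edge $e$, let $r(e)=1$ if the step goes against the orientation of $e$, and $r(e)=0$ otherwise.

*Internal corners.* Suppose we arrive at an internal vertex $v$ along $e$ and leave along $f$. Then $f\neq e$, since $\deg v\ge2$. We claim that
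$$h(v,e)+h(v,f)\equiv[f\ne m_v]+[f<e].$$
This is immediate if $m_v\in\{e,f\}$, which always holds on a path or a cycle. Otherwise $R$ is a face, so $f,e,m_v$ are in counterclockwise cyclic order. Exactly two of the inequalities $f<e$, $e<m_v$, $m_v<f$ then hold, which proves the claim.

Perfectness gives $[f\ne m_v]\equiv[v\text{ white}]+r(f)$, and (2) gives $[f<e]\equiv\operatorname{wind}(e,f)+\lambda(e)+r(e)$. Hence
$$h(v,e)+h(v,f)+\lambda(e)\equiv[v\text{ white}]+\operatorname{wind}(e,f)+r(e)+r(f).\tag{3}$$
If $\partial R$ avoids the boundary line, sum (3) over all corners. The terms $r$ cancel, leaving $\gamma(R)\equiv\nu(R)+1$.

*Boundary corners.* Otherwise $\partial R$ alternates between arcs in $G$ and segments of the line, and the segments are traversed to the right. Let $Q=(e_1,\dots,e_l)$ be one of the arcs, traversed from the boundary vertex $a$ to the boundary vertex $b$. Summing (3) over its internal corners gives
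$$\gamma(Q)\equiv\nu(Q)+\sum_{d=1}^{l-1}\operatorname{wind}(e_d,e_{d+1})+\bigl(\lambda(e_1)+r(e_1)\bigr)+c(a)+c(b)+r(e_l).$$
The turn at $a$ passes $\mathfrak l$ exactly when we move left along $e_1$. So the term in parentheses is the value of $\operatorname{wind}$ at $a$. The turn at $b$, from downward to rightward, does not pass $\mathfrak l$. Also $r(e_l)=[b\in I]$.

Now sum over all arcs. The winding terms contribute $1$. If $a'$ is the start of the arc after $Q$, then $c(a')-c(b)-[b\in I]$ counts the sources strictly between $b$ and $a'$. These counts add up to $s(R)$; for a face they all vanish, since $b$ and $a'$ are consecutive. ∎

## 3. Proof of (a)

Geometric signatures satisfy the face rule by Lemma 2.

Conversely, suppose $\epsilon$ satisfies it. Extend $\delta=\epsilon+g$ by zero to the segments of $\widehat G$. Then $\delta$ sums to zero around every bounded face, and hence around every undirected cycle of $\widehat G$. Let $\eta(v)$ be the sum of $\delta$ along any undirected route from the vertex $1$ to $v$. This is well defined, vanishes on the boundary vertices, and gives a gauge transformation from $g$ to $\epsilon$.

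The face rule mentions only faces and colours, so the invariance statements follow.

For the infinite face, sum $\epsilon(\Omega)+\nu(\Omega)$ over all faces. Every edge occurs twice and every vertex $v$ occurs $\deg v$ times. So, if there are $\varphi$ finite faces,
$$\epsilon(\Omega_0)+\nu(\Omega_0)+\varphi\equiv\sum_{v\text{ white}}\deg v.$$
Euler's formula gives $\varphi=|E(G)|-|N|$. Counting edges by their tails turns this into $\varphi=k+\sum_{v\text{ white}}(\deg v-2)$. Hence $\epsilon(\Omega_0)\equiv\nu(\Omega_0)+k$. ∎

## 4. Proof of (b)

**One unknown per vertex.** First let $\epsilon$ be any signature. Put
$$x_v=z_{v,m_v},\qquad t_e=(-1)^{\epsilon_e+[u\text{ white}]}\,w_e\quad\text{for }e:u\to v.$$
For each edge $e:u\to v$ we have $z_{v,e}=x_v$ and $z_{u,e}=(-1)^{\epsilon_e}w_ex_v$. After these substitutions, Lam's system becomes
$$x_u=\sum_{e:u\to v}t_e\,x_v\qquad\text{for every vertex $u$ that is not a sink.}$$

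Let $T$ be the adjacency matrix of $G$ with entries $t_e$, and put $K=\mathrm{Id}-T$ and $D=\det K$. Together with the values at the sinks, the system reads $Kx=B$, where $B$ is zero away from the sinks. So it has full rank exactly when $D\ne0$. The polynomial $D$ has constant term $1$, which proves the first sentence of (c).

Expanding $K^{-1}=\sum_l T^l$ gives, for a source $i$ and a sink $j$,
$$A^\epsilon_{ij}=-(K^{-1})_{ij}=-\sum_{\text{walks }P:\,i\to j}t(P).\tag{4}$$

Let $K'$ consist of the rows $N\cup I$ of $K$, with internal vertices listed first and boundary vertices in increasing order. The block $K_{NN}$ has determinant $D$, because $T$ vanishes in source columns and in sink rows. The Schur complement of this block in $K'$ has entries
$$[i=j]-T_{iN}(\mathrm{Id}-T_{NN})^{-1}T_{Nj}.$$
By (4), these are the entries of $A^\epsilon$. So if $J$ is a set of $k$ boundary vertices and $K'_J$ consists of the columns $N\cup J$ of $K'$, then
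$$\det K'_J=D\cdot\Delta_J(A^\epsilon).\tag{5}$$

**Signs.** Now let $\epsilon$ be geometric. Each white vertex on a cycle or a source-to-sink path is the tail of exactly one of its edges. So Lemma 2 says that
$$-t(C)=w(C)\ \text{ for a cycle }C,\qquad -t(P)=(-1)^{\sigma(i,j)}w(P)\ \text{ for a path }P:i\to j.\tag{6}$$
Erasing cycles one at a time gives $-t(P)=(-1)^{\sigma(i,j)+\operatorname{Wind}(P)}w(P)$ for every walk $P:i\to j$. By (4), $A^\epsilon$ is the boundary measurement matrix.

**Positivity.** A *$J$-flow* is a vertex-disjoint collection of cycles and paths, where the paths join the sources in $I\setminus J$ bijectively to the sinks in $J\setminus I$. We claim that
$$\det K'_J=\sum_{J\text{-flows }F}w(F).\tag{7}$$

A term of the determinant chooses, in each row $u$, either the diagonal entry $1$ or the entry $-t_e$ of an edge leaving $u$, using each column once. The sets of edges chosen in this way are exactly the $J$-flows.

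Fix a $J$-flow $F$. For each of its paths $i\to j$, put column $j$ in the position that $i$ occupies in $N\cup I$, and keep the other columns in their positions in $N\cup I$. Each cycle or path $Q$ of $F$ with $l$ edges is then an $l$-cycle of the permutation. It contributes $(-1)^{l-1}(-1)^lt(Q)=-t(Q)$.

To find the sign of this column order, pass from $I$ to $J$ by making the replacements $i\mapsto j$ one at a time, sorting after each. A replacement costs one transposition for each current element strictly between $i$ and $j$. Disjoint paths do not cross, so every other path has both ends or neither end between $i$ and $j$. The cost is therefore $\sigma(i,j)$, whatever replacements came earlier. These signs cancel the signs in (6), which proves (7).

For positive weights, the case $J=I$ gives $D\ge1$, because the empty flow is an $I$-flow. So the system has full rank. By (5) and (7), $\Delta_J\ge0$, with strict inequality exactly when a $J$-flow exists.

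Reversing a $J$-flow gives a perfect orientation with source set $J$. Conversely, such an orientation differs from the given one on a $J$-flow. Indeed, at each internal vertex two perfect orientations differ either on no edge, or on one incoming and one outgoing edge. ∎

**The interior vectors.** The same expansion gives the interior solution described in [AG, Theorems 3.9 and 4.4]. By Cramer's rule, $D\,(K^{-1})_{vj}$ is the determinant of $K$ with row $j$ replaced by the unit vector at $v$. In each term, the permutation cycle through $j$ is a path $P:v\to j$ closed up by this unit entry, and it contributes $t(P)$. Thus
$$x_v=\frac1D\sum_{j\notin I}\ \sum_{\text{paths }P:\,v\to j}\ \sum_{\substack{I\text{-flows }F\\ \text{disjoint from }P}}t(P)\,w(F)\,B_j.\tag{8}$$
For $\epsilon=g$ and $e:u\to v$, put $\kappa_e=(-1)^{\operatorname{int}(e)+[v\text{ black}]\operatorname{wind}(e,m_v)}w_e$. By (1), every walk $P$ from $v$ to a sink satisfies
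$$\kappa_e\,t(P)=(-1)^{\operatorname{wind}(eP)+\operatorname{int}(eP)}w(eP),$$
where both indices are summed along the walk $eP$. So $\kappa_ex_v$ is the edge vector $E_e$ of [AG], and (8) is their flow formula for it.

## 5. Proof of (c)

A polynomial is *multiaffine* if it has degree at most one in each variable. It is well known that a multiaffine polynomial that is nonnegative on the positive orthant has nonnegative coefficients. We extend this to quotients.

**Lemma 3.** *Let $p,q$ be coprime multiaffine real polynomials with $q(0)=1$. If $p/q\ge0$ almost everywhere on the positive orthant, then all coefficients of $p$ and $q$ are nonnegative.*

*Proof.* By continuity, $pq\ge0$ on the closed orthant. For a set $S$ of variables, let $y_S$ be the point with coordinates $\rho$ on $S$ and $0$ elsewhere. If a multiaffine polynomial has a negative coefficient at the monomial indexed by $S$, then it is negative at $y_S$ for large $\rho$.

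Suppose $q$ has a negative coefficient, and choose such a set $S$ minimal under inclusion. It is nonempty because $q(0)=1$. Pick a variable $\xi\in S$ and write
$$p=p_0+p_1\xi,\qquad q=q_0+q_1\xi,$$
where $p_0,p_1,q_0,q_1$ do not involve $\xi$. At $y_{S\setminus\{\xi\}}$ we have $q_0\ge1$ by minimality, and $q_1<0$ for large $\rho$. Hence $q_0>0>q_1$ on a nonempty open set of positive values of the other variables.

At each point of this set, $q$ changes sign at the positive value $\xi=-q_0/q_1$. Since $pq\ge0$, the polynomial $p$ vanishes there too. So $p_0q_1=p_1q_0$ on an open set, and therefore identically. This says that $q_1p=p_1q$. By coprimality, $q$ divides $q_1$. That is impossible, since $q_1\neq0$ does not involve $\xi$ and $q$ does.

So $q$ has nonnegative coefficients, and $q\ge1$ on the closed orthant. Hence $p\ge0$ there, and the points $y_S$ show that $p$ has no negative coefficient. ∎

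Suppose that $A^\epsilon(w)$ is totally nonnegative for almost all positive $w$. Put $\chi_e=(-1)^{\epsilon_e+g_e}$, and write $\chi w$ for the weights $\chi_ew_e$. Then $A^\epsilon(w)=A^g(\chi w)$.

Fix a source $i$ and a sink $j$, and consider the rational function
$$M=(-1)^{\sigma(i,j)}A^g_{ij}=\Delta_{(I\setminus\{i\})\cup\{j\}}(A^g).$$
By (5) and (7), $M$ is a quotient of multiaffine polynomials with denominator $D$. Cancel common factors to write $M=p/q$, with $p,q$ coprime and multiaffine and $q(0)=1$.

For almost all positive $w$, we have $M(w)\ge0$ by (b) and $M(\chi w)\ge0$ by hypothesis. By Lemma 3, the four polynomials $p(w)$, $q(w)$, $p(\chi w)$, $q(\chi w)$ all have nonnegative coefficients. The substitution $w\mapsto\chi w$ can only change the signs of coefficients, so it fixes $p$ and $q$. Therefore
$$A^g_{ij}(\chi w)=A^g_{ij}(w).$$

There is no cancellation in (4), since the sign of $t(P)$ is determined by the monomial $w(P)$. Comparing coefficients gives
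$$\chi(P)=1\qquad\text{for every source-to-sink walk }P.$$

For a vertex $v$ on such a walk, define $\eta(v)$ by $(-1)^{\eta(v)}=\chi(Q)$, where $Q$ is any walk from a source to $v$. Appending a fixed walk from $v$ to a sink shows that this does not depend on $Q$. Put $\eta=0$ at all other vertices. Then $\eta$ vanishes on the boundary, and
$$\epsilon_e\equiv g_e+\eta(u)+\eta(v)$$
for every edge $e:u\to v$ on a source-to-sink walk. So $\epsilon$ agrees with a geometric signature on these edges.

Conversely, (4) shows that the rational matrix $A^\epsilon$ depends only on the signature on these edges. So the other implication follows from (b). ∎

**Remark.** The proof in [AG] detects the sign of a cycle by using a simple source-to-sink path that meets it. Such a path need not exist, even if every edge lies on a source-to-sink walk. For example, take black vertices $u,u'$, white vertices $v,v'$, and the edges
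$$1\to u\to v\to2,\qquad v\to u'\to v'\to u,\qquad v'\to u',$$
with the last edge subdivided. The cycle through $u'$ and $v'$ that uses the last edge misses the only path from $1$ to $2$. Lemma 3 handles such graphs with no extra argument.
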